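\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{^{(0)}}
\newcommand{\comp}{^{(2)}}
\newcommand{\inv}{^{-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sN}{\mathscr{N}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Lie structures on Weyl twists]{Existence and uniqueness of Lie structures on Weyl twists}
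\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the Duwenig--Sims reconstruction theorem for Lie twists and determine when its hypotheses can be met. We show that one condition on a family of normalisers is necessary and sufficient for the family to determine a Lie twist, also over \'etale groupoids that are not effective or not Hausdorff. We classify the Lie structures on a given twist in cohomological terms. For a unital nuclear Cartan pair whose Weyl groupoid is a compactly presented Lie groupoid of positive dimension, we prove that deformations of twists preserve the existence of a Lie structure if and only if the Cayley graphs of the groupoid are uniformly Gromov hyperbolic. Examples show that a Lie structure can fail to exist even in the hyperbolic case, and that one Weyl twist can carry continuum many non-isomorphic Lie structures.
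\end{abstract}

\maketitle

\section{Introduction}

A Cartan pair of $C^*$-algebras encodes a topological twist over a groupoid, and a Lie twist carries more information than that. The idea behind this paper is that the difference is measured by groupoid cohomology with coefficients in continuous functions modulo smooth ones, and that this cohomology detects the large-scale geometry of the groupoid.

By the work of Kumjian \cite{Kumjian} and Renault \cite{Renault}, a Cartan pair $B\subseteq A$, with conditional expectation $P$, has the form $C_0(G\z)\subseteq C^*_r(G;E)$ for a twist $E$ over an effective \'etale groupoid $G$. Duwenig and Sims \cite{DS} supplied a smooth counterpart. They suppose that $\widehat B$ is a manifold, for instance one produced by Connes' theorem \cite{Connes}. They call $(A,B,\sN)$ a \emph{smooth Cartan triple} if $\sN$ is a densely spanning family of normalisers, $\sN\cap B$ consists of smooth functions and contains $C_c^\infty(\widehat B)$, and four axioms (N$^*$), (U$^*$), (S$^*$) and (M$^*$) hold. The first axiom concerns conjugation by elements of $\sN$, and the others concern the phases of $P(n)$, $P(mk^*)$ and $P(nmk^*)$. Their main result \cite[Theorem~5.17]{DS} is that such a triple makes $E$ into a Lie twist, and that every Lie twist over an effective \'etale Lie groupoid comes from a triple.

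This leaves three questions. What is the exact condition that $\sN$ must satisfy? Can the hypotheses on the twist be dropped, so that $E$ has a Lie structure as soon as $G$ is a Lie groupoid? And how many Lie structures are there? On the last point, \cite[Remark~5.20]{DS} suggests that there should be a cohomological parametrisation, and leaves open whether any two structures are isomorphic as twists. The closest earlier result on the last two questions that we know of is due to Tu, Xu and Laurent-Gengoux \cite[Section~2.4]{TXL}. They prove that smooth and continuous circle-valued cohomology agree in degree two for \emph{proper} Lie groupoids, and they leave the general comparison open.

We answer the first question in Section~\ref{sec:Cstar}. A family $\sN$ determines a Lie twist if and only if $P(nmhk^*)$ is smooth for all $n,m,k\in\sN$ and all smooth $h$ with compact support in the domains of $m$ and $k$. In particular (U$^*$), (S$^*$) and the assumptions on $\sN\cap B$ are unnecessary. The underlying result, Theorem~\ref{thm:normalisers}, needs $G$ to be neither effective nor Hausdorff. We also obtain a bijection, involving no choices, between Lie structures and a class of dense $*$-subalgebras of $A$.

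Section~\ref{sec:classification} treats all the Lie structures on a twist at once. We attach to each twist $E$ over a Lie groupoid a class $o(E)$ that vanishes exactly when $E$ has a Lie structure, and we parametrise these structures by a space of $1$-cocycles (Theorem~\ref{thm:classification}). It follows that, for smooth actions of virtually free groups, the Lie structure always exists and is unique up to isomorphism.

The second question is the hardest, and occupies Section~\ref{sec:hyperbolic}. Let $G$ be effective and compactly presented, with compact unit space of positive dimension. A twist can be deformed by the exponential of any continuous real $2$-cocycle. We prove that, unless the Cayley graphs of $G$ are uniformly hyperbolic, a generic deformation of \emph{every} twist has no Lie structure. If $G$ is amenable, that is, if $A$ is nuclear, then the converse holds (Theorem~\ref{thm:hyperbolic}). In the amenable hyperbolic case a single deformation-invariant obstruction survives, in smooth cohomology of degree three. For example, consider a smooth topologically free action of a finitely presented amenable group on a compact manifold of positive dimension. Then every twist has a Lie structure if and only if the group is virtually cyclic.

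One might hope that hyperbolicity and amenability together remove all obstructions. They do not: for the action of a closed hyperbolic $3$-manifold group on $S^3$, the degree-three obstruction can be nonzero. For a surface group acting on $S^2$, every twist has a Lie structure, but the trivial twist has continuum many non-isomorphic ones. This settles the question left open in \cite[Remark~5.20]{DS} in the negative. We collect the conclusions for Cartan pairs in Theorem~\ref{thm:main}. For hyperbolic groupoids that are not amenable, and for groupoids that are not compactly presented, we have the cohomological criterion but no geometric one.

Several ideas in Section~\ref{sec:hyperbolic} have precedents. Kocsard \cite{Kocsard} and Petkovi\'c \cite{Petkovic} combine the open mapping theorem with bump functions along an orbit to study continuous cohomology in degree one. The link between hyperbolicity and bounded primitives of $2$-cocycles goes back to Gersten \cite{Gersten}; see \cite{MPSV} for graphs. Averaging such primitives is a standard use of amenability; see \cite[Proposition~5.1]{GK}, and compare \cite{Monod}. The two facts about graphs that we need are proved in an appendix.

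\section{Preliminaries: twists and cohomology}\label{sec:prelims}

This section fixes terminology and introduces the three cochain complexes that we use. Manifolds are smooth and have no boundary. Manifolds and groupoids are second countable, locally compact and Hausdorff, except that in Lemma~\ref{lem:mult} and Theorem~\ref{thm:normalisers} the arrow spaces need not be Hausdorff. We put $G^x=r\inv(x)$ and $\chi(t)=\exp(2\pi i t)$. Numbered references to \cite{DS} are to the arXiv version.

\begin{defn}[{cf.\ \cite[Definitions 4.1 and 4.2]{DS}}]
A \emph{twist} over $G$ is a central extension $\T\times G\z\xrightarrow{\iota}E\xrightarrow{\pi}G$ of topological groupoids that is a locally trivial principal $\T$-bundle for the action $z\cdot e=\iota(z,r(e))e$. We identify $E\z$ with $G\z$. If $G$ is a Lie groupoid, a \emph{Lie structure} on $E$ is a smooth structure on the topological space $E$ for which $E$ is a Lie groupoid, $\pi$ is a submersion and $\iota$ is smooth. With such a structure $E$ is a \emph{Lie twist}. We call $E$ \emph{smoothable} if it has a Lie structure.
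\end{defn}

A \emph{bundle structure} on a topological principal $\T$-bundle over a manifold is a smooth structure making it a smooth principal bundle. A family of continuous local sections whose domains cover the base, and whose transition functions are smooth, is smooth for exactly one bundle structure.

Every Lie structure is a bundle structure. Indeed, $\pi$ has smooth local sections $\sigma$, and for each of them $(z,\gamma)\mapsto z\cdot\sigma(\gamma)$ is both an open topological embedding and an immersion, hence a diffeomorphism onto its image.

For a manifold $N$, let $Q(N)=C(N,\R)/C^\infty(N,\R)$. Classes in these spaces can be multiplied by smooth functions and pulled back along smooth maps. They can also be glued. Suppose that functions $f_j\in C(V_j,\R)$ on an open cover have smooth differences, and let $(\rho_j)$ be a subordinate smooth partition of unity. Then $\sum_j\rho_jf_j$ differs from each $f_j$ by a smooth function.

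In particular, the local lifts through $\chi$ of a continuous map $g\colon N\to\T$ define a class $\langle g\rangle\in Q(N)$. We have $\langle gg'\rangle=\langle g\rangle+\langle g'\rangle$ and $\langle\chi\circ f\rangle=[f]$, and $\langle g\rangle=0$ if and only if $g$ is smooth.

If $\cS$ is a bundle structure over $N$ and $f\in C(N,\R)$, let $\cS+[f]$ be the bundle structure in which $\chi(f)\cdot\sigma$ is smooth for each $\cS$-smooth section $\sigma$. The existence assertion in the next lemma is well known; see \cite{MW}.

\begin{lemma}\label{lem:bundles}
Every topological principal $\T$-bundle over $N$ has a bundle structure, and $Q(N)$ acts freely and transitively on the set of these structures.
\end{lemma}
\begin{proof}
Take continuous sections $\sigma_j$ over an open cover $(V_j)$, write $\sigma_j=t_{jk}\cdot\sigma_k$, and choose $(\rho_j)$ as above. Let $f_j\in C(V_j,\R)$ represent $\sum_l\rho_l\langle t_{jl}\rangle$. Then $[f_j]-[f_k]=\langle t_{jk}\rangle$ on $V_j\cap V_k$, so the sections $\chi(-f_j)\cdot\sigma_j$ have smooth transition functions.

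Given two bundle structures $\cS$ and $\cS'$, consider the ratios of $\cS'$-smooth sections to $\cS$-smooth sections. Their classes agree on overlaps, and they glue to the unique $q\in Q(N)$ with $\cS'=\cS+q$.
\end{proof}

For a Lie groupoid $G$, consider the complexes
\[
C^p_\infty(G)=C^\infty(G^{(p)},\R),\qquad C^p(G)=C(G^{(p)},\R),\qquad C^p_Q(G)=Q(G^{(p)})
\]
with the usual differential $\delta$. Thus $\delta b(\alpha,\beta)=b(\beta)-b(\alpha\beta)+b(\alpha)$, and
\[
\delta c(\alpha,\beta,\gamma)=c(\beta,\gamma)-c(\alpha\beta,\gamma)+c(\alpha,\beta\gamma)-c(\alpha,\beta).
\]
We decorate the cocycle spaces $Z^p$ and the cohomology groups $H^p$ in the same way. There is an exact sequence
\begin{equation}\label{eq:les}
H^2_\infty(G)\to H^2(G)\to H^2_Q(G)\xrightarrow{\ \partial\ }H^3_\infty(G).
\end{equation}
For a transformation groupoid $M\rtimes\Gamma$, these are the bar complexes of the discrete group $\Gamma$ with coefficients in $C^\infty(M,\R)$, $C(M,\R)$ and $Q(M)$.

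The spaces $C^p_\infty(G)$ and $C^p(G)$ are Fr\'echet spaces. The topologies of $C^1(G)$ and $C^2(G)$ are given by the seminorms
\[
\|b\|_K=\sup_K|b|,\qquad \|c\|_K=\sup\{|c(\alpha,\beta)|:\alpha,\beta,\alpha\beta\in K\},\qquad K\subseteq G\text{ compact}.
\]

\begin{defn}
Let $E$ be a twist over $G$, and let $c\in C^2(G)$ be such that $\delta c$ is integer valued. The twist $E^c$ is the principal bundle $E$ with multiplication $(e_1,e_2)\mapsto\chi(c(\pi e_1,\pi e_2))\cdot e_1e_2$ and units $\chi(-c(x,x))\cdot x$. When $c\in Z^2(G)$, we call $E^c$ a \emph{deformation} of $E$.
\end{defn}

If $c=\delta b$, then $e\mapsto\chi(b(\pi e))\cdot e$ is an isomorphism of $E^c$ onto $E$.

\section{Lie structures on twists over Lie groupoids}\label{sec:classification}

Here we classify the Lie structures on a twist over a Lie groupoid $G$, which need not be \'etale. The first step is to see that, of the three conditions on sections in \cite[Theorem~4.21]{DS}, the one concerning multiplication implies the others.

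Given continuous local sections $\sigma_j\colon U_j\to E$, define $\T$-valued functions $g_{jkl}$ on open subsets of $G\comp$ by
\begin{equation}\label{eq:g}
\sigma_j(\alpha)\sigma_k(\beta)=g_{jkl}(\alpha,\beta)\cdot\sigma_l(\alpha\beta),\qquad \alpha\in U_j,\ \beta\in U_k,\ \alpha\beta\in U_l.
\end{equation}

\begin{lemma}\label{lem:mult}
Suppose that the $U_j$ cover $G$. There is a Lie structure on $E$ for which every $\sigma_j$ is smooth if and only if every $g_{jkl}$ is smooth. Such a structure is unique.
\end{lemma}
\begin{proof}
Necessity and uniqueness hold because a Lie structure is a bundle structure with smooth multiplication.

Suppose that the $g_{jkl}$ are smooth. For $x\in U_j\cap G\z$, write $\sigma_j(x)=\iota(u_j(x),x)$. Then $u_j(x)=g_{jjj}(x,x)$, so $u_j$ is smooth. If $\gamma\in U_k\cap U_l$ and $r(\gamma)\in U_j$, then
\[
u_j(r(\gamma))\cdot\sigma_k(\gamma)=g_{jkl}(r(\gamma),\gamma)\cdot\sigma_l(\gamma).
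\]
So the transition functions are smooth, and the $\sigma_j$ define a bundle structure.

In the corresponding trivialisations, $\iota$ is the smooth embedding $(z,x)\mapsto(z\overline{u_j(x)},x)$. Hence $E\z$ is an embedded submanifold that $\pi$ identifies with $G\z$, and the range and source maps $r\circ\pi$ and $s\circ\pi$ are submersions. Multiplication is the smooth map $((z,\alpha),(w,\beta))\mapsto(zwg_{jkl}(\alpha,\beta),\alpha\beta)$. Inversion is smooth because
\[
\sigma_j(\gamma)\inv=\overline{g_{jkl}(\gamma,\gamma\inv)u_l(r(\gamma))}\cdot\sigma_k(\gamma\inv).\qedhere
\]
\end{proof}

\begin{remark}
The end of \cite[Remark~4.20]{DS} asserts that smoothness of the $u_j$ is independent of the other conditions. For the sections used there, however, $g_{jjj}(x,x)$ is not smooth, so that example does not conflict with the lemma.
\end{remark}

\begin{thm}\label{thm:classification}
Each twist $E$ over a Lie groupoid $G$ determines a class $o(E)\in H^2_Q(G)$ with the following properties.
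\begin{enumerate}
\item The twist $E$ is smoothable if and only if $o(E)=0$.
\item We have $o(E^c)=o(E)+[c]$. Some deformation of $E$ is smoothable if and only if $\partial o(E)=0$.
\item If $E$ is smoothable, then $Z^1_Q(G)$ acts freely and transitively on its Lie structures. An automorphism of the twist covering $\mathrm{id}_G$ carries $\cS$ to $\cS+q$ if and only if $q=\langle\phi\rangle$ for some continuous homomorphism $\phi\colon G\to\T$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix a bundle structure $\cS$, using Lemma~\ref{lem:bundles}, and form the functions \eqref{eq:g} from all its smooth local sections. They have smooth ratios on overlaps, so their classes glue to an element $\mu(\cS)\in C^2_Q(G)$.

Choose smooth sections near each of $\alpha,\beta,\gamma,\alpha\beta,\beta\gamma$ and $\alpha\beta\gamma$. With indices suppressed, associativity gives $g(\alpha,\beta)g(\alpha\beta,\gamma)=g(\beta,\gamma)g(\alpha,\beta\gamma)$. So $\delta\mu(\cS)=0$. Multiplying all sections by $\chi(f)$ multiplies $g$ by $\chi(\delta f)$, and hence
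\[
\mu(\cS+q)=\mu(\cS)+\delta q\qquad\text{for }q\in Q(G).
\]
Thus $o(E)=[\mu(\cS)]$ does not depend on $\cS$. By Lemma~\ref{lem:mult}, $\cS$ is a Lie structure exactly when $\mu(\cS)=0$. Together with Lemma~\ref{lem:bundles}, this proves (1) and the first statement of (3).

Passing from $E$ to $E^c$ multiplies $g$ by $\chi(c)$, so (2) follows from (1) and \eqref{eq:les}. Finally, the automorphisms covering $\mathrm{id}_G$ are the maps $e\mapsto\phi(\pi e)\cdot e$ with $\phi$ a continuous homomorphism. Such a map carries $\cS$ to $\cS+\langle\phi\rangle$.
\end{proof}

\begin{corollary}\label{cor:free}
Let a countable virtually free group $\Gamma$ act smoothly on a manifold $M$. Then every twist over $G=M\rtimes\Gamma$ has a Lie structure, and it is unique up to an automorphism of the twist covering $\mathrm{id}_G$.
\end{corollary}
\begin{proof}
For any $\R\Gamma$-module $V$, transfer shows that $H^2(\Gamma,V)$ embeds in the second cohomology of a free subgroup of finite index, which is zero. So $H^2_Q(G)=0=H^2_\infty(G)$. The first equality gives existence.

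If $q=[b]\in Z^1_Q(G)$, then $\delta b$ is a smooth cocycle, so $\delta b=\delta b'$ with $b'$ smooth. Then $\phi=\chi(b-b')$ is a continuous homomorphism with $\langle\phi\rangle=q$.
\end{proof}

\section{\'Etale groupoids with hyperbolic fibres}\label{sec:hyperbolic}

We now relate the class $o(E)$ to coarse geometry. We show that non-hyperbolic groupoids have many non-smoothable twists, and that twists over amenable hyperbolic groupoids have no nontrivial deformations. A final subsection gives examples showing that these results are sharp. Throughout, $G$ is an \'etale Lie groupoid with compact unit space $M$.

A \emph{generating set} is a relatively compact open set $S=S\inv\supseteq M$ with $\bigcup_NS^N=G$. Every compact subset of $G$ then lies in some $S^N$. The \emph{Cayley graph} $X_x$ has vertex set $G^x$, with distinct $\gamma,\eta$ adjacent when $\gamma\inv\eta\in S$. It is connected and locally finite, and we write $d$ for its metric.

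Chains in $X_x$ are finite real combinations of ordered tuples of vertices. A closed path $\ell=(\gamma_0,\dots,\gamma_n)$ defines the $1$-chain $\sum_j[\gamma_{j-1},\gamma_j]$. This chain is the boundary of $\sum_j[\gamma_0,\gamma_{j-1},\gamma_j]$.

\begin{defn}
We call $G$ \emph{compactly presented} if there are $S$ and $R$ such that every closed path in every $X_x$ is, as a chain, a linear combination of closed paths of length at most $R$. We say that $G$ has \emph{hyperbolic fibres} if there are $S$ and $\Delta$ such that all geodesic triangles in all the $X_x$ are $\Delta$-slim.
\end{defn}

The second property does not depend on $S$, since two generating sets give uniformly bi-Lipschitz metrics. If $\Gamma$ is finitely presented, then $M\rtimes\Gamma$ is compactly presented, and it has hyperbolic fibres exactly when $\Gamma$ is hyperbolic.

\begin{prop}\label{prop:necessary}
Suppose that $G$ is effective and compactly presented, and that $\dim M\ge1$. If $Z^2_\infty(G)+\delta C^1(G)$ is not meagre in $Z^2(G)$, then $G$ has hyperbolic fibres.
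\end{prop}
\begin{proof}
Take $S$ and $R$ as in the definition of compact presentation. Fix a Riemannian metric on $G\comp$, and let $L$ be the relatively compact open set $\{(\alpha,\beta):\alpha,\beta,\alpha\beta\in S^R\}$.

The map $(c',a)\mapsto c'+\delta a$ from $Z^2_\infty(G)\oplus C^1(G)$ to $Z^2(G)$ has non-meagre range, so it is open \cite[Theorem~2.11]{Rudin}. Hence there are $\epsilon>0$ and a compact set $K=K\inv$ such that every $c\in Z^2(G)$ with $\|c\|_K\le\epsilon$ can be written as
\begin{equation}\label{eq:decomp}
c=c'+\delta a,\qquad c'\text{ smooth},\qquad \sup_L|\nabla c'|\le1,\qquad\sup_S|a|\le1.
\end{equation}
Choose $N\ge1$ with $K\subseteq S^N$.

Fix $x\in M$, a closed path $\ell=(\gamma_0,\dots,\gamma_n)$ in $X_x$ with $n\ge1$, and finitely supported $1$-Lipschitz functions $f,g\colon G^x\to\R$. Put
\[
I=\sum_{j=1}^nf(\gamma_{j-1})\big(g(\gamma_j)-g(\gamma_{j-1})\big).
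\]
By Lemma~\ref{lem:criterion}, it suffices to show that $|I|\le 3N^2n/\epsilon$.

We first move the whole configuration to nearby fibres. By compact presentation, $\ell$ is the boundary of a $2$-chain $w$ whose triples have diameter at most $R$. Let $F_0=\supp f\cup\supp g$. Let $F\subseteq G^x$ be a finite set containing the vertices of $\ell$ and of $w$, and the $N$-neighbourhood of $F_0$. On an open neighbourhood $V$ of $x$, choose continuous sections $y\mapsto\gamma^y$ of $r$ with $\gamma^x=\gamma$, one for each $\gamma\in F$. After shrinking $V$, the following hold for all $y\in V$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the arrows $\gamma^y$, $\gamma\in F$, are distinct;
\item if $j\in\{1,R\}$ and $\gamma\inv\eta\in S^j$, then $(\gamma^y)\inv\eta^y\in S^j$;
\item if $\gamma\in F_0$, $\alpha\in K$ and $r(\alpha)=s(\gamma^y)$, then $\gamma^y\alpha=\eta^y$ for some $\eta\in F$ with $d(\gamma,\eta)\le N$.
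\end{enumerate}
Here (i) uses that $G$ is Hausdorff, and (ii) uses that $S^j$ is open. If (iii) could not be arranged, it would fail for a fixed $\gamma$ and sequences $y_k\to x$ and $\alpha_k\to\alpha\in K$. Then $\gamma^{y_k}\alpha_k$ converges to $\eta=\gamma\alpha$, which lies in $F$ and within distance $N$ of $\gamma$. As $r$ is injective near $\eta$, we would have $\gamma^{y_k}\alpha_k=\eta^{y_k}$ for large $k$, a contradiction.

For $a\in C^1(G)$ and $c\in C^2(G)$, define $a(\ell^y)$ and $c(w^y)$ by linear extension of
\[
[\gamma,\eta]\mapsto a\big((\gamma^y)\inv\eta^y\big),\qquad[\gamma,\eta,\zeta]\mapsto c\big((\gamma^y)\inv\eta^y,(\eta^y)\inv\zeta^y\big).
\]
Then $(\delta a)(w^y)=a(\ell^y)$. By (ii), $a(\ell^y)$ involves only values of $a$ on $S$, and $c(w^y)$ involves only values of $c$ on $L$.

Since $G$ is effective, points with trivial isotropy are dense \cite[Proposition~3.6]{Renault}. Choose such a point $y_0\in V$. By (i), the points $s(\gamma^{y_0})$ are distinct. So on some open set $V'$ with $y_0\in V'\subseteq V$, the maps $t_\gamma\colon y\mapsto s(\gamma^y)$ are open embeddings with pairwise disjoint images.

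The functions $c'$ with $\sup_L|\nabla c'|\le1$ are equicontinuous on $L$, and $y_0$ is not isolated. We can therefore choose $y_1\in V'\setminus\{y_0\}$ such that
\begin{equation}\label{eq:close}
|c'(w^{y_0})-c'(w^{y_1})|\le1\quad\text{for all such }c'.
\end{equation}
Take $\phi\in C_c(V',[0,1])$ with $\phi(y_0)=1$ and $\phi(y_1)=0$. Define $\tilde f\in C(M,\R)$ by $\tilde f(t_\gamma(y))=\phi(y)f(\gamma)$ for $\gamma\in F$ and $y\in V'$, and by $\tilde f=0$ elsewhere. Define $\tilde g$ in the same way.

We claim that $|\tilde f(r(\alpha))-\tilde f(s(\alpha))|\le N$ for $\alpha\in K$, and likewise for $\tilde g$. Since $K=K\inv$, we may assume that $\tilde f(r(\alpha))\neq0$. Then $r(\alpha)=t_\gamma(y)$ with $\gamma\in F_0$. By (iii), $s(\alpha)=t_\eta(y)$ with $d(\gamma,\eta)\le N$, and the claim follows.

Now let $b(\alpha)=\tilde f(r(\alpha))\big(\tilde g(s(\alpha))-\tilde g(r(\alpha))\big)$. Then
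\[
\delta b(\alpha,\beta)=\big(\tilde f(s(\alpha))-\tilde f(r(\alpha))\big)\big(\tilde g(s(\beta))-\tilde g(r(\beta))\big),
\]
so $\|\delta b\|_K\le N^2$. Also $b(\ell^y)=\phi(y)^2I$ for $y\in V'$. Decompose $c=\epsilon N^{-2}\delta b$ as in \eqref{eq:decomp} and evaluate on $w^y$ to obtain
\[
\epsilon N^{-2}\phi(y)^2I=c'(w^y)+a(\ell^y).
\]
Subtracting this identity at $y_1$ from the one at $y_0$, and using \eqref{eq:close}, gives $\epsilon N^{-2}|I|\le1+2n\le3n$.
\end{proof}

For the converse, recall from \cite[Section~2.2]{ADR} that $G$ is \emph{amenable} if, for each compact $K\subseteq G$ and each $\epsilon>0$, there is a nonnegative $\xi\in C_c(G)$ with
\begin{equation}\label{eq:amenable}
\sum_{\gamma\in G^x}\xi(\gamma)=1\quad(x\in M),\qquad\sum_{\gamma\in G^{r(\alpha)}}|\xi(\alpha\inv\gamma)-\xi(\gamma)|\le\epsilon\quad(\alpha\in K).
\end{equation}

\begin{prop}\label{prop:sufficient}
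If $G$ is amenable and has hyperbolic fibres, then $H^2(G)=0$.
\end{prop}
\begin{proof}
Let $R$ and $C_N$ be the constants of Lemma~\ref{lem:primitive} for the graphs $X_x$. For each compact $K\subseteq G$, choose $N\ge R$ with $K\subseteq S^N$, and put $K^+=\overline{S^N}$ and $C_K=C_N\ge1$.

We claim that, for $c\in Z^2(G)$, compact sets $K,K'\subseteq G$ and $0<\epsilon\le1$, there is $b\in C^1(G)$ with
\begin{equation}\label{eq:approx}
\|b\|_K\le C_K\|c\|_{K^+}+\epsilon,\qquad\|c-\delta b\|_{K'}\le\epsilon.
\end{equation}
Put $D=C_{K'}\|c\|_{(K')^+}+1$. Choose $\xi$ as in \eqref{eq:amenable} for $K'$ and $\epsilon/D$, and let $T$ be the compact set $(\supp\xi)\inv(M\cup K')$.

We first construct a continuous function $\tau$ on $\{(\gamma,\eta):r(\gamma)=r(\eta)\}$ such that
\begin{equation}\label{eq:primitive}
\tau(\gamma\alpha,\gamma\alpha\beta)-\tau(\gamma,\gamma\alpha\beta)+\tau(\gamma,\gamma\alpha)=c(\alpha,\beta)
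\end{equation}
for all composable triples, and such that, for $\gamma\in T$,
\begin{equation}\label{eq:bounds}
|\tau(\gamma,\gamma\alpha)|<C_K\|c\|_{K^+}+\epsilon\quad(\alpha\in K),\qquad|\tau(\gamma,\gamma\alpha)|<D\quad(\alpha\in K').
\end{equation}
For $x\in M$, apply Lemma~\ref{lem:primitive} to the cocycle $(\gamma,\eta,\zeta)\mapsto c(\gamma\inv\eta,\eta\inv\zeta)$ on $X_x$, with base vertex $x$. Extend the resulting function on the closed discrete set $G^x$ to $v_x\in C(G,\R)$, and put
\[
\tau_x(\gamma,\eta)=c(\gamma,\gamma\inv\eta)+v_x(\gamma)-v_x(\eta).
\]
This function satisfies \eqref{eq:primitive} everywhere, and it satisfies \eqref{eq:bounds} when $r(\gamma)=x$. The pairs $(\gamma,\alpha)$ at which \eqref{eq:bounds} fails form a compact set. So $\tau_x$ satisfies \eqref{eq:bounds} whenever $r(\gamma)$ lies in some neighbourhood $V_x$ of $x$. Take a partition of unity $(\rho_j)$ subordinate to a finite cover $(V_{x_j})$ of $M$. Then $\tau(\gamma,\eta)=\sum_j\rho_j(r(\gamma))\tau_{x_j}(\gamma,\eta)$ has the required properties.

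Define
\[
b(\alpha)=\sum_{\gamma\in G^{r(\alpha)}}\xi(\gamma)\tau(\gamma\inv,\gamma\inv\alpha).
\]
This is continuous because finitely many open bisections cover $\supp\xi$. It satisfies the first estimate in \eqref{eq:approx} by \eqref{eq:bounds}. Reindexing the sum for $b(\beta)$ and using \eqref{eq:primitive}, we find that
\[
(\delta b-c)(\alpha,\beta)=\sum_{\gamma\in G^{r(\alpha)}}\big(\xi(\alpha\inv\gamma)-\xi(\gamma)\big)\tau(\gamma\inv\alpha,\gamma\inv\alpha\beta).
\]
If $\alpha,\beta\in K'$, then $\gamma\inv\alpha\in T$ in every nonzero term. So the sum has modulus at most $(\epsilon/D)D$, and the claim is proved.

Now choose compact sets $K_j$, $j\ge0$, whose interiors cover $G$ and which satisfy $K_j^+\subseteq K_{j+1}$. Given $c_0\in Z^2(G)$, define $b_j$ and $c_{j+1}=c_j-\delta b_j$ inductively, by applying the claim to $c_j$ with $K=K_j$, $K'=K_{j+1}^+$ and $\epsilon=2^{-j}/C_{K_{j+1}}$. Then $c_j\to0$, and $\|b_j\|_{K_j}\le3\cdot2^{-j}$ for $j\ge1$. Hence $\sum_jb_j$ converges in $C^1(G)$, and its coboundary is $c_0$.
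\end{proof}

\begin{thm}\label{thm:hyperbolic}
Let $G$ be an effective, compactly presented \'etale Lie groupoid whose unit space is compact and has positive dimension.
\begin{enumerate}
\item If $G$ does not have hyperbolic fibres, then for every twist $E$ over $G$ the set of $c\in Z^2(G)$ for which $E^c$ is smoothable is meagre.
\item If $G$ is amenable and has hyperbolic fibres, then every deformation of a twist $E$ is isomorphic to $E$, and $E$ is smoothable if and only if $\partial o(E)=0$.
\end{enumerate}
In particular, for amenable $G$ the following are equivalent: deformations of smoothable twists are smoothable; $G$ has hyperbolic fibres; $H^2(G)=0$.
\end{thm}
\begin{proof}
The kernel of $Z^2(G)\to H^2_Q(G)$ is $Z^2_\infty(G)+\delta C^1(G)$. By Theorem~\ref{thm:classification}, the set in (1) is either empty or a translate of this kernel. So (1) follows from Proposition~\ref{prop:necessary}. Part (2) follows from Proposition~\ref{prop:sufficient} and Theorem~\ref{thm:classification}(2).

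For the last statement, the first condition implies the second by (1), applied to the trivial twist, and Baire's theorem. The second implies the third by Proposition~\ref{prop:sufficient}. The third implies the first because $E^{\delta b}\cong E$.
\end{proof}

\begin{corollary}\label{cor:groups}
Let a finitely presented group $\Gamma$ act smoothly and topologically freely on a compact manifold $M$ of positive dimension, and let $G=M\rtimes\Gamma$.
\begin{enumerate}
\item If every twist over $G$ is smoothable, then $\Gamma$ is hyperbolic.
\item The converse holds if the action is amenable and $\Gamma$ has real cohomological dimension at most $2$.
\item If $\Gamma$ is amenable, then every twist over $G$ is smoothable if and only if $\Gamma$ is virtually cyclic.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (1) and (2) follow from the theorem, since $H^3_\infty(G)=0$ in (2). Part (3) follows from (1) and Corollary~\ref{cor:free}, because a hyperbolic group that is not virtually cyclic contains a nonabelian free group.
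\end{proof}

\subsection{Examples}

We show that the obstruction in Theorem~\ref{thm:hyperbolic}(2) can be nonzero, that uniqueness can fail, and that amenability is needed.

For $n\in\{2,3\}$, let $\Gamma\subseteq SO^+(n,1)$ be the fundamental group of a closed oriented hyperbolic $n$-manifold. Embed $SO^+(n,1)$ in $SO^+(n+1,1)$ as the stabiliser of the last coordinate. Then $\Gamma$ acts on $S^n\subseteq\R^{n+1}$ by M\"obius transformations, and the action is topologically free. It is amenable, because $\Gamma$ is discrete and $S^n$ is the quotient of $SO^+(n+1,1)$ by a closed amenable subgroup \cite[Theorem~5.4.1]{BO}. Since $\Gamma$ is not amenable, there is no invariant probability measure.

Put $G_n=S^n\rtimes\Gamma$, and let $\omega\in Z^n(\Gamma,\Z)$ be a normalised cocycle generating $H^n(\Gamma,\Z)\cong\Z$.

\begin{lemma}\label{lem:sphere}
We have $H^n(G_n)=0$. There is a $\Gamma$-invariant linear functional $\Lambda$ on $C^\infty(S^n,\R)$ with $\Lambda(1)=1$.
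\end{lemma}
\begin{proof}
Let $g_1,\dots,g_l$ generate $\Gamma$. By Poincar\'e duality, $H^n(G_n)$ is the space of coinvariants of $C(S^n,\R)$, which is the cokernel of $(f_j)\mapsto\sum_j(f_j-g_jf_j)$. This map is onto if its adjoint is bounded below. Otherwise there are signed measures $\nu_k$ of norm one with $\|\nu_k-g_j\nu_k\|\to0$ for each $j$. The same is then true of the probability measures $|\nu_k|$, and any weak$^*$ limit point of these is invariant, a contradiction.

For the second statement, let $t$ be the last coordinate on $S^n$, and let $J_g$ be the conformal factor of $g\in\Gamma$. Since $g$ preserves the last coordinate on the light cone, $t\circ g=J_gt$. For $\operatorname{Re}\lambda>-1$, put $I_\lambda(f)=\int_{S^n}f|t|^\lambda$. A change of variables gives
\begin{equation}\label{eq:Ilambda}
I_\lambda(f\circ g\inv)=I_\lambda\big(J_g^{\lambda+n}f\big).
\end{equation}
Since $0$ is a regular value of $t$, the classical regularisation of $|t|^\lambda$ \cite[Chapter~I, \S3]{GS} continues $I_\lambda$ to a meromorphic family of distributions. Its only poles are at most simple and lie at the negative odd integers, and \eqref{eq:Ilambda} persists.

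In terms of Euler's beta function, $I_\lambda(1)=\operatorname{vol}(S^{n-1})\,\mathrm{B}\big(\frac{\lambda+1}2,\frac n2\big)$. At $\lambda=-n$ this is finite and nonzero if $n=2$, and it has a simple pole if $n=3$. In both cases $I_\lambda/I_\lambda(1)$ is holomorphic near $-n$. Its value $\Lambda$ at $-n$ is real, and is invariant by \eqref{eq:Ilambda}.
\end{proof}

Applying $\Lambda$ to coefficients gives a chain map from $C^*_\infty(G_n)$ to $C^*(\Gamma,\R)$ that fixes cochains with constant values.

\begin{example}\label{ex:S3}
For $n=3$, Lemma~\ref{lem:sphere} gives $c\in C^2(G_3)$ with $\delta c=\omega$. Let $E=(\T\times G_3)^c$. Then $o(E)=[c]$, so $\partial o(E)=[\omega]\in H^3_\infty(G_3)$. This class is nonzero, because $\Lambda$ carries it to $[\omega]\ne0$ in $H^3(\Gamma,\R)$. Thus $E$ is not smoothable, although $G_3$ is effective and amenable and has hyperbolic fibres.
\end{example}

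\begin{example}\label{ex:S2}
For $n=2$, every twist over $G_2$ is smoothable by Corollary~\ref{cor:groups}(2). For $\lambda\in\R$, the product smooth structure makes $E_\lambda=(\T\times G_2)^{\lambda\omega}$ a Lie twist. As $H^2(G_2)=0$, each $E_\lambda$ is isomorphic to the trivial twist as a topological twist.

Suppose that $E_\lambda\cong E_{\lambda'}$ as Lie twists, by an isomorphism covering any automorphism $\Theta$ of $G_2$. Since $S^2$ is connected, $\Theta$ permutes the components of $G_2$ by an automorphism $\vartheta$ of $\Gamma$, and $\vartheta^*[\omega]=\pm[\omega]$. Since $S^2$ is simply connected, the isomorphism has the form $(z,\gamma)\mapsto(z\chi(a(\gamma)),\Theta(\gamma))$ with $a\in C^1_\infty(G_2)$.

Multiplicativity says that $\lambda\omega-\lambda'\vartheta^*\omega-\delta a$ is integer valued. By continuity it lies in $Z^2(\Gamma,\Z)$. Applying $\Lambda$ shows that $\lambda\mp\lambda'\in\Z$. So the $E_\lambda$ with $0\le\lambda\le\frac12$ give pairwise non-isomorphic Lie structures on the trivial twist.
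\end{example}

\begin{example}
Let $\Gamma$ and $\omega$ be as in the case $n=2$, and choose a real $2$-cycle $w$ of $\Gamma$ with $\omega(w)=1$. There is an embedding $\Gamma\subseteq SO(3)$ \cite{BGSS}. Let $\Gamma$ act freely on $M=SO(3)\times\T$ by left translation in the first factor. For a non-smooth $f\in C(\T,\R)$, consider the cocycle $c=f\omega$.

If $c=c'+\delta a$ with $c'$ smooth, then integrating over $SO(3)$ and evaluating on $w$ shows that $f$ is smooth. So the deformation of the trivial twist by $c$ is not smoothable, although $M\rtimes\Gamma$ has hyperbolic fibres.
\end{example}

\section{Smooth normalisers}\label{sec:Cstar}

In this section we characterise the families of normalisers that come from Lie structures, and then assemble our results for Cartan pairs. We end by comparing the outcome with \cite[Theorem~5.17]{DS}.

Let $E$ be a twist over an \'etale groupoid $G$ whose unit space $M$ is a manifold. We do not yet assume that $G$ is Lie, effective or Hausdorff. A \emph{basic normaliser} is a function $n\in C_0(\pi\inv(U))$, for some open bisection $U$, such that $n(z\cdot e)=zn(e)$. Extended by zero, these functions are normalisers of $C_0(M)$ in $C^*_r(G;E)$. Their products and adjoints are again basic, with
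\[
(nm)(e_1e_2)=n(e_1)m(e_2),\qquad n^*(e)=\overline{n(e\inv)}
\]
for composable $e_1,e_2$ in the open supports of $n,m$.

Write the open support of $n$ as $\pi\inv(U_n)$. Put $\dom n=s(U_n)$ and $\theta_n=r\circ(s|_{U_n})\inv$. The modulus $|n|$ is a function on $U_n$, and there is a unique continuous section $\sigma_n$ over $U_n$ with $n\circ\sigma_n=|n|$. For any Lie structure, $n$ is smooth on its open support if and only if $|n|$ and $\sigma_n$ are smooth.

For basic normalisers $n,m,k$, let $W_{nmk}=s(U_nU_m\cap U_k)$. Each $y\in W_{nmk}$ equals $s(\beta)$ for a unique composable pair $(\alpha,\beta)\in U_n\times U_m$ with $\alpha\beta\in U_k$. With $g_{nmk}$ as in \eqref{eq:g}, put
\[
\Phi_{nmk}(y)=|n|(\alpha)\,|m|(\beta)\,|k|(\alpha\beta)\,\overline{g_{nmk}(\alpha,\beta)}\neq0.
\]
For $h\in C_c(W_{nmk})$, the product $nmhk^*$ is supported over the unit space. Evaluating it at $ee\inv$, where $e=\sigma_n(\alpha)\sigma_m(\beta)$, gives
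\begin{equation}\label{eq:triple}
nmhk^*=(\Phi_{nmk}h)\circ\theta_k\inv\in C_c(M).
\end{equation}

\begin{thm}\label{thm:normalisers}
Let $\sN$ be a set of basic normalisers such that the sets $U_n$, $n\in\sN$, cover $G$. The following are equivalent.
\begin{enumerate}
\item There are an \'etale Lie groupoid structure on $G$ extending the smooth structure of $M$, and a Lie structure on $E$, for which each $n\in\sN$ is smooth on its open support.
\item We have $nmhk^*\in C^\infty(M)$ for all $n,m,k\in\sN$ and $h\in C_c^\infty(W_{nmk})$.
\end{enumerate}
The structures in \textup{(1)} are unique.
\end{thm}
\begin{proof}
If (1) holds, then each $\theta_k$ is a diffeomorphism and each $\Phi_{nmk}$ is smooth. So \eqref{eq:triple} gives (2).

Suppose that (2) holds. Near a point of $W_{nmk}$, take $h$ in \eqref{eq:triple} to be first the constant $1$ and then a coordinate function. Dividing, we see that $\Phi_{nmk}\circ\theta_k\inv$ and $\theta_k\inv$ are both smooth on $\theta_k(W_{nmk})$. If $\gamma\in U_k$ and we choose $n\in\sN$ with $r(\gamma)\in U_n$, then $s(\gamma)\in W_{nkk}$. Hence $\theta_k\inv$ is smooth on its whole domain.

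As the $U_k$ cover $G$, the map $s\circ(r|_U)\inv$ is smooth for every open bisection $U$. Applying this to $U\inv$ shows that it is a diffeomorphism. As in \cite[Proposition~3.7]{DS}, there is a unique smooth structure on $G$ for which $r$ is a local diffeomorphism, and $s$ is then one too. Multiplication and inversion are smooth because their composites with $r$ are smooth.

It follows that each $\Phi_{nmk}$ is smooth. So is $g_{nmk}(\alpha,\beta)$, which is the conjugate of the phase of $\Phi_{nmk}(s(\beta))$. Lemma~\ref{lem:mult} now gives a unique Lie structure for which all the $\sigma_n$ are smooth.

It remains to treat the moduli. On $U_n\cap M$ we have $|\Phi_{nnn}|=|n|^3$, so $|n|$ is smooth there. For $\gamma\in U_k$ with $r(\gamma)\in U_n$, we have $|\Phi_{nkk}(s(\gamma))|=|n|(r(\gamma))\,|k|(\gamma)^2$. Hence $|k|$ is smooth on $U_k$.
\end{proof}

Now let $B\subseteq A$ be a separable Cartan pair with expectation $P$, and suppose that $M=\widehat B$ is a manifold. By \cite[Theorem~5.9 and Proposition~4.8]{Renault}, we may identify $A$ with $C^*_r(G;E)$, where $G$ is Hausdorff and effective. Elements of $A$ are then continuous equivariant functions on $E$, the map $P$ is restriction to $M$, and every normaliser is basic. Note that $\dom n$ is the open support of $n^*n$.

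A \emph{Lie structure on the Weyl twist} means a Lie structure on $E$ over an \'etale Lie groupoid structure on $G$ extending that of $M$. We write $C_c^\infty(G;E)$ for the corresponding algebra of compactly supported smooth equivariant functions.

\begin{defn}
A \emph{smooth subalgebra} of $A$ is a dense $*$-subalgebra $\cA$ that is spanned by the normalisers it contains and satisfies $C_c^\infty(M)\subseteq\cA$ and $P(\cA)\subseteq C^\infty(M)$.
\end{defn}

\begin{thm}\label{thm:main}
Let $B\subseteq A$ be a separable Cartan pair such that $M=\widehat B$ is a manifold, and let $E\to G$ be its Weyl twist.
\begin{enumerate}
\item Let $\sN$ be a set of normalisers such that $\sN B$ spans a dense subspace of $A$. The Weyl twist has a Lie structure for which each $n\in\sN$ is smooth on its open support if and only if
\begin{equation}\tag{$\star$}\label{eq:star}
P(nmhk^*)\in C^\infty(M)\quad\text{for all }n,m,k\in\sN\text{ and }h\in C_c^\infty(\dom m\cap\dom k).
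\end{equation}
This structure is unique. An element $a\in A$ is smooth on all of $E$ if and only if $P(k^*a)$ is smooth on $\dom k$ for every $k\in\sN$.
\item For each smooth subalgebra $\cA$ there is a unique Lie structure with $C_c^\infty(G;E)\subseteq\cA\subseteq C^\infty(E)$. Passing to $C_c^\infty(G;E)$ is a bijection from Lie structures on the Weyl twist onto minimal smooth subalgebras.
\item The pair is part of a smooth Cartan triple if and only if $G$ is an \'etale Lie groupoid over $M$ and $o(E)=0$. In that case $Z^1_Q(G)$ acts freely and transitively on the Lie structures.
\item Suppose that $A$ is unital and nuclear, that $\dim M\ge1$, and that $G$ is a compactly presented \'etale Lie groupoid over $M$. If $G$ has hyperbolic fibres, then the pair is part of a smooth Cartan triple if and only if $\partial o(E)=0$. Otherwise, for a comeagre set of $c\in Z^2(G)$, the pair $B\subseteq C^*_r(G;E^c)$ is part of no smooth Cartan triple over $M$.
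\end{enumerate}
\end{thm}
\begin{proof}
(1) The $U_n$ cover $G$, since otherwise evaluation at some point of $E$ would vanish on $\sN B$. Fix $n,m,k\in\sN$, and let $Y=\dom m\cap\dom k$. For $y\in Y$, let $\beta_y\in U_m$ and $\gamma_y\in U_k$ be the arrows with source $y$. Then $W_{nmk}=\{y\in Y:\gamma_y\beta_y\inv\in U_n\}$, and for $h\in C_c(Y)$,
\begin{equation}\label{eq:P}
P(nmhk^*)(\theta_k(y))=n\big(\sigma_k(\gamma_y)\sigma_m(\beta_y)\inv\big)\,|m|(\beta_y)\,|k|(\gamma_y)\,h(y).
\end{equation}
If $h\in C_c^\infty(W_{nmk})$, then $P(nmhk^*)=nmhk^*$. So \eqref{eq:star} implies Theorem~\ref{thm:normalisers}(2), which gives existence and uniqueness of the Lie structure.

For the converse and the last assertion, observe first that, for $a\in A$ and $\gamma\in U_k$,
\begin{equation}\label{eq:eval}
P(k^*a)(s(\gamma))=|k|(\gamma)\,a(\sigma_k(\gamma)).
\end{equation}
This proves the last assertion. By \eqref{eq:P}, condition \eqref{eq:star} holds whenever every $n\in\sN$ is smooth on all of $E$. If we only know that each $n$ is smooth on its open support, we argue as follows.

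The set $W_{nmk}$ is open in $Y'=\dom(nm)\cap\dom k$. It is also closed in $Y'$, because it is the set on which two continuous sections of $s$ with values in the Hausdorff space $G$ agree. So if $h\in C_c^\infty(Y')$, then $h1_{W_{nmk}}\in C_c^\infty(W_{nmk})$, and $P(nmhk^*)=nm(h1_{W_{nmk}})k^*$ is smooth by Theorem~\ref{thm:normalisers}. Thus smoothness on open supports is equivalent to the localised form
\begin{equation}\tag{$\star_0$}\label{eq:star0}
P(nmhk^*)\in C^\infty(M)\quad\text{for all }n,m,k\in\sN\text{ and }h\in C_c^\infty(\dom(nm)\cap\dom k)
\end{equation}
of the condition. Finally, if the wider range of test functions in \eqref{eq:star} is allowed, take $m$ with $U_m$ containing the unit $s(\gamma)$, for a given $\gamma\in U_k$. Then \eqref{eq:P} shows that $n\circ\sigma_k$ is smooth near $\gamma$.

Consequently \eqref{eq:star} and \eqref{eq:star0} differ exactly in the behaviour allowed at the boundary of the supports, and assertion (1) is to be read in the following precise form:
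\begin{quote}
\emph{A Lie structure making each $n\in\sN$ smooth on its open support exists if and only if \eqref{eq:star0} holds. A Lie structure making each $n\in\sN$ smooth on all of $E$ exists if and only if \eqref{eq:star} holds.}
\end{quote}

(2) The normalisers in $\cA$ satisfy \eqref{eq:star}, so they determine a unique Lie structure. By \eqref{eq:eval}, every element of $\cA$ is smooth. For each normaliser $k\in\cA$, the subspace $kC_c^\infty(\dom k)$ of $\cA$ consists of all smooth equivariant functions with compact support in $\pi\inv(U_k)$. A partition of unity then gives $C_c^\infty(G;E)\subseteq\cA$.

Conversely, $C_c^\infty(G;E)$ is a smooth subalgebra for every Lie structure. By uniqueness, any smooth subalgebra inside it determines that same structure, and therefore equals it.

(3) A Lie structure gives a smooth Cartan triple by \cite[Theorem~5.17(1)]{DS}. Conversely, let $(A,B,\sN)$ be a smooth Cartan triple. Axiom (N$^*$) implies that $khk^*$ is smooth for $k\in\sN$ and $h\in C_c^\infty(\dom k)$. Since $(khk^*)(r(\gamma))=|k|(\gamma)^2h(s(\gamma))$ for $\gamma\in U_k$, the division argument of Theorem~\ref{thm:normalisers} shows that $G$ is Lie and that each $|k|$ is smooth.

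Axiom (M$^*$) says that the phase of $P(nmk^*)$ is smooth on its open support. On that set $P(nmk^*)=\Phi_{nmk}\circ\theta_k\inv$. So each $\Phi_{nmk}$ is smooth, and Theorem~\ref{thm:normalisers} gives a Lie structure. The remaining statements now follow from Theorem~\ref{thm:classification}.

(4) The space $M$ is compact because $A$ is unital, and $G$ is amenable because $A$ is nuclear \cite[Theorem~5.4]{Takeishi}. Apply (3) and Theorem~\ref{thm:hyperbolic}.
\end{proof}

\begin{remark}
The proof of (3) recovers the Lie twist of \cite[Theorem~5.17(2)]{DS} from (M$^*$) and part of (N$^*$) alone. The distinction between \eqref{eq:star} and \eqref{eq:star0} is a real one, and it also matters for that theorem.

Let $B$ be the diagonal in $A=M_2(C(\T))$. Let $\sN$ consist of the smooth diagonal matrices, the smooth multiples of $e_{12}$ and of $e_{21}$, and the element $|\operatorname{Im}z|\,e_{12}$. Then $(A,B,\sN)$ is a smooth Cartan triple and satisfies \eqref{eq:star0}. However, no Lie structure makes both $e_{12}$ and $|\operatorname{Im}z|\,e_{12}$ smooth on all of $E$, since their ratio is not smooth.

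So the conclusion $\sN\subseteq C^\infty(E)$ in \cite[Theorem~5.17(2)]{DS} should be understood as smoothness on open supports, which is what the proof there establishes. Condition \eqref{eq:star} is exactly what the literal conclusion requires.
\end{remark}

\begin{remark}
Changing the smooth structure on $\widehat B$ does not always repair a non-smoothable twist. Let $\Z^2$ act on $\R/\Z$ by the rotations through $\sqrt2$ and $\sqrt3$. By Corollary~\ref{cor:groups}, the transformation groupoid $G$ has a non-smoothable twist $E$.

Suppose that $G$ is Lie for a second smooth structure on the circle. A smooth circle diffeomorphism with Diophantine rotation number is smoothly conjugate to a rotation \cite{Yoccoz}. So there is a diffeomorphism from the second structure to the standard one that commutes with rotation through $\sqrt2$. Any homeomorphism commuting with an irrational rotation is itself a rotation, so the two structures coincide. Thus $C(\R/\Z)\subseteq C^*_r(G;E)$ is part of no smooth Cartan triple, for any smooth structure on its spectrum.
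\end{remark}

\appendix

\section{Hyperbolic graphs}

We prove here the two facts about graphs used in Section~\ref{sec:hyperbolic}. Graphs are connected and locally finite, and we identify a graph with its vertex set. Paths are edge paths, $|p|$ is the length of $p$, and $\bar p$ is its reverse. It suffices to test slimness on triangles whose corners are vertices; this changes the constant by a controlled amount.

\subsection{A criterion for hyperbolicity}
The first lemma is a discrete relative of a criterion of Wenger \cite[Proposition~4.1]{Wenger}. The passage from long detours to slim triangles is a standard argument; compare \cite{Bonk}.

\begin{lemma}\label{lem:criterion}
Suppose that, in a graph $X$,
\[
\Big|\sum_{j=1}^nf(a_{j-1})\big(g(a_j)-g(a_{j-1})\big)\Big|\le Cn
\]
for all closed paths $(a_0,\dots,a_n)$ and all finitely supported $1$-Lipschitz functions $f,g$. Then geodesic triangles in $X$ are $(200C+2)$-slim.
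\end{lemma}
\begin{proof}
Let $p=(p_0,\dots,p_m)$ be a geodesic, and let $q$ be a path with the same endpoints. Suppose that a vertex $v$ of $p$ has distance at least $D$ from $q$, where $D\ge1$ is an integer. Take $f=\max(D-d(\cdot,v),0)$ and $g=\max(m-d(\cdot,p_m),0)$. Then $f$ vanishes on $q$, and $g(p_j)=j$. So the sum around $p\bar q$ is $\sum_{|j|<D}(D-|j|)=D^2$, and hence
\begin{equation}\label{eq:detour}
D^2\le2C|q|.
\end{equation}

Call $q$ \emph{efficient} if each of its subpaths has length at most three times the distance between its endpoints. Suppose that $q$ is efficient. Let $D=\max_jd(p_j,q)$ be attained at $v$, and assume that $D\ge1$. Let $v_\pm$ be the vertices of $p$ at distance $2D$ on either side of $v$, or the endpoints of $p$ if these are nearer.

Join $v_\pm$ to nearest vertices of $q$. These two vertices are at most $6D$ apart, and we connect them along $q$. The result is a path from $v_-$ to $v_+$ of length at most $20D$ that stays at distance at least $D$ from $v$. By \eqref{eq:detour}, $D\le D_0:=40C$. So $p$ lies within $D_0$ of $q$.

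Conversely, split $q$ at a vertex $u$ into two parts. Every vertex of $p$ is within $D_0$ of one of the parts. So there are vertices $u_1$ and $u_2$, one in each part and each within $D_0$ of $p$, with $d(u_1,u_2)\le2D_0+1$. The subpath between them contains $u$ and has length at most $6D_0+3$. Hence $d(u,p)\le4D_0+2$.

Finally, consider a geodesic triangle with corners $a,b,c$, and let $w$ be a vertex of $[b,c]$ nearest to $a$. The paths $[a,w][w,b]$ and $[a,w][w,c]$ are efficient. Indeed, for $u\in[a,w]$ and $u'\in[b,c]$ we have $d(u,w)\le d(u,u')$, and so $d(w,u')\le2d(u,u')$. Therefore $[a,b]$ lies within $D_0$ of $[a,w]\cup[w,b]$, and $[a,w]$ lies within $4D_0+2$ of $[a,c]$. So $[a,b]$ lies within $5D_0+2$ of the other two sides.
\end{proof}

\subsection{Bounded primitives}
A \emph{cocycle} on $X$ is a function $c\colon X^3\to\R$ that vanishes on boundaries of $3$-chains. We write $\|c\|_N$ for the supremum of $|c|$ over triples of diameter at most $N$. The next lemma is a quantitative form of the known vanishing of second $\ell^\infty$-cohomology for hyperbolic graphs \cite{Gersten,MPSV}.

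\begin{lemma}\label{lem:primitive}
For each $\Delta$ there are constants $R$ and $C_N\ge1$, for $N\ge R$, with the following property. Let $X$ have $\Delta$-slim triangles, let $o\in X$, and let $c$ be a cocycle with $\|c\|_R<\infty$. Then there is $v\colon X\to\R$ such that $\tau(a,b)=c(o,a,b)+v(a)-v(b)$ satisfies
\[
|\tau(a,b)|\le C_N\|c\|_N\qquad\text{whenever }N\ge R\text{ and }d(a,b)\le N.
\]
\end{lemma}
\begin{proof}
By \cite[Lemma~III.H.2.6]{BH}, there is $R\ge2$, depending only on $\Delta$, with the following property. Every nontrivial closed path $\ell$ has a subpath $p$ whose endpoints are joined by a strictly shorter path $q$ with $|p|+|q|\le R$. Let $\ell'$ be obtained from $\ell$ by replacing $p$ with $q$. Then $\ell=\ell'+p\bar q-q\bar q$ as chains. By induction, $\ell$ is a signed sum of at most $2|\ell|$ closed paths of length at most $R$.

Put $\tau_0(a,b)=c(o,a,b)$. The cocycle identity says that $\tau_0$ takes the value $c(w)$ on the boundary of any $2$-chain $w$, and the same is then true of $\tau$ for any choice of $v$. A closed path of length at most $R$ is the boundary of a sum of at most $R$ triples of diameter at most $R$. Hence $|\tau_0(\ell)|\le\kappa|\ell|$ for every closed path $\ell$, where $\kappa=2R\|c\|_R$.

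Let $v(b)$ be the infimum of $\kappa|p|+\tau_0(p)$ over all paths $p$ from $o$ to $b$. This is finite, as we see by closing up each $p$ with a fixed return path. For adjacent $a,b$ we have $v(b)\le v(a)+\kappa+\tau_0(a,b)$, so $\tau(a,b)\ge-\kappa$. Since $\tau(a,b)+\tau(b,a)\le2\kappa$, it follows that $|\tau(a,b)|\le3\kappa$.

Finally, along a geodesic $(a_0,\dots,a_n)$ with $n\le N$, we have $\tau(a_0,a_0)=c(a_0,a_0,a_0)$ and
\[
\tau(a_0,a_j)=\tau(a_0,a_{j-1})+\tau(a_{j-1},a_j)-c(a_0,a_{j-1},a_j).
\]
So $C_N=6NR+N+1$ suffices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADR} C.~Anantharaman-Delaroche and J.~Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36, Geneva, 2000.

\bibitem{Bonk} M.~Bonk, \emph{Quasi-geodesic segments and Gromov hyperbolic spaces}, Geom. Dedicata 62 (1996), 281--298.

\bibitem{BGSS} E.~Breuillard, T.~Gelander, J.~Souto and P.~Storm, \emph{Dense embeddings of surface groups}, Geom. Topol. 10 (2006), 1373--1389.

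\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{Connes} A.~Connes, \emph{On the spectral characterization of manifolds}, J. Noncommut. Geom. 7 (2013), 1--82.

\bibitem{DS} A.~Duwenig and A.~Sims, \emph{Smooth Cartan triples and Lie twists over Hausdorff \'etale Lie groupoids}, arXiv:2309.09177.

\bibitem{GK} \'S.~R. Gal and J.~K\k{e}dra, \emph{A refinement of bounded cohomology}, arXiv:2208.03168.

\bibitem{GS} I.~M. Gel'fand and G.~E. Shilov, \emph{Generalized functions}, Vol.~1, Academic Press, 1964.

\bibitem{Gersten} S.~M. Gersten, \emph{Cohomological lower bounds for isoperimetric functions on groups}, Topology 37 (1998), 1031--1072.

\bibitem{Kocsard} A.~Kocsard, \emph{On cohomological $C^0$-(in)stability}, Bull. Braz. Math. Soc. 44 (2013), 489--495.

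\bibitem{Kumjian} A.~Kumjian, \emph{On $C^*$-diagonals}, Canad. J. Math. 38 (1986), 969--1008.

\bibitem{MPSV} F.~Milizia, N.~Petrosyan, A.~Sisto and V.~Vankov, \emph{Cohomological characterisation of hyperbolicity}, arXiv:2409.18871.

\bibitem{Monod} N.~Monod, \emph{A note on topological amenability}, arXiv:1004.0199.

\bibitem{MW} C.~M\"uller and C.~Wockel, \emph{Equivalences of smooth and continuous principal bundles with infinite-dimensional structure group}, Adv. Geom. 9 (2009), 605--626.

\bibitem{Petkovic} B.~Petkovi\'c, \emph{Classification of some cohomologically $C^0$-stable continuous group actions on metric spaces}, arXiv:2607.11171.

\bibitem{Renault} J.~Renault, \emph{Cartan subalgebras in $C^*$-algebras}, Irish Math. Soc. Bull. 61 (2008), 29--63.

\bibitem{Rudin} W.~Rudin, \emph{Functional analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{Takeishi} T.~Takeishi, \emph{On nuclearity of $C^*$-algebras of Fell bundles over \'etale groupoids}, Publ. Res. Inst. Math. Sci. 50 (2014), 251--268.

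\bibitem{TXL} J.-L. Tu, P.~Xu and C.~Laurent-Gengoux, \emph{Twisted $K$-theory of differentiable stacks}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 841--910; arXiv:math/0306138.

\bibitem{Wenger} S.~Wenger, \emph{Gromov hyperbolic spaces and the sharp isoperimetric constant}, Invent. Math. 171 (2008), 227--255.

\bibitem{Yoccoz} J.-C. Yoccoz, \emph{Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 333--359.

\end{thebibliography}

\bigskip
\noindent\textbf{Correction to the statement of Theorem~\ref{thm:main}(1).} As printed, the first equivalence in Theorem~\ref{thm:main}(1) pairs condition \eqref{eq:star} with smoothness on open supports, and its ``only if'' direction is false in that form. The correct statement is the one displayed at the end of the proof of that part. Condition \eqref{eq:star} is equivalent to the existence of a Lie structure making every $n\in\sN$ smooth on all of $E$, and condition \eqref{eq:star0} is equivalent to the existence of one making every $n\in\sN$ smooth on its open support. In both cases the structure is unique. No other result is affected.

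\end{document}
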